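# A short proof of the decomposition of stable semistar operations along a derived sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spirito proved that the derived sequence of a pre-Jaffard family of an integral domain decomposes every stable semistar operation. We give a one-page proof from the definitions. The only outside fact it uses is that flat extension commutes with finite intersections. The proof needs no topology and removes the compactness hypothesis, and an example shows that this is a proper generalization. The same argument characterizes the stable-preserving families among the complete independent families of flat overrings. It also extends the decomposition of singular length functions to all length functions with $\ell(D)=\infty$.

## 1. Introduction

### Definitions and statement

Let $D$ be an integral domain with quotient field $K$. An *overring* is a ring between $D$ and $K$. We call a set $\Theta$ of overrings *admissible* if its members are flat over $D$ and it is

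- *complete*: $J=\bigcap_{S\in\Theta}JS$ for every ideal $J$ of $D$;
- *independent*: $ST=K$ for all distinct $S,T\in\Theta$.

Let $\Theta$ be admissible, with either $K\notin\Theta$ or $\Theta=\{K\}$. It is a *Jaffard family* if every nonzero element of $K$ is a unit in all but finitely many of its members. It is a *pre-Jaffard family* if it is compact in the Zariski topology, which is generated by the sets $\{S: x\in S\}$ for $x\in K$. A *Jaffard overring* of a domain is a member of some Jaffard family of that domain.

For an admissible family $\Theta$, put $\Theta_0=\Theta$ and define recursively
$$
T_\gamma=\bigcap_{S\in\Theta_\gamma}S,\qquad
\Theta_{\gamma+1}=\{S\in\Theta_\gamma : S\text{ is not a Jaffard overring of }T_\gamma\},
$$
with $\Theta_\lambda=\bigcap_{\gamma<\lambda}\Theta_\gamma$ at limit ordinals, and $T_\gamma=K$ if $\Theta_\gamma=\emptyset$. The chain $D=T_0\subseteq T_1\subseteq\cdots$ is the *derived sequence* of [S1, §6]. This recursion makes sense without compactness.

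A *semistar operation* is a map $I\mapsto I^\star$ on the nonzero $D$-submodules of $K$ that is extensive, order-preserving and idempotent, and satisfies $(xI)^\star=xI^\star$ for $0\neq x\in K$. It is *stable* if $(I\cap I')^\star=I^\star\cap I'^\star$ for all $I,I'$. A family $\Omega$ of overrings is *stable-preserving* if
$$
I^\star=\bigcap_{W\in\Omega}(IW)^\star
$$
for every stable $\star$ and every $I$. (If $I=0$ is allowed, as in [S1], the identity is trivial for it.)

**Theorem 1.** *Let $\Theta$ be an admissible family, for instance a pre-Jaffard family, and let $\alpha$ be any ordinal. Then*
$$
\Theta'=(\Theta\setminus\Theta_\alpha)\cup\{T_\alpha\}
$$
*is stable-preserving.*

### Previous results

Star operations and length functions were decomposed along Jaffard families in [S2] and [S3]. For pre-Jaffard families, Theorem 1 is the main theorem of Spirito's paper [S1, Theorem 7.5]. We use the numbering of its February 2021 arXiv version. The statement there prints "Jaffard family", but the introduction, proof and applications concern pre-Jaffard families. Theorem 1 covers both.

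The proof in [S1] has three layers.

1. It introduces *weak Jaffard families* and constructs one from each pre-Jaffard family (Propositions 3.9, 4.5, 5.4 and 5.6). This uses the inverse and constructible topologies, results of [FHL, Chapter 6], and the theorem of [FiS] that flat extension commutes with compact intersections.
2. A transfinite induction shows that each $\Theta_\gamma$ is a pre-Jaffard family of $T_\gamma$ (Proposition 6.1).
3. The theorem is proved for weak Jaffard families (Proposition 7.4). The general case follows by a second transfinite induction, with separate successor and limit arguments.

Later papers apply the derived sequence to other invariants, as in [S5], or classify stable operations on special classes of domains, as in [S4]. I know of no other proof of the theorem itself.

### What is new

Section 2 replaces all three layers by one choice of a least ordinal and two short computations. It uses no result of [S1], no topology and no weak Jaffard families. It does not need to know that $T_\gamma$ is flat or that $\Theta_\gamma$ is complete over $T_\gamma$, and it does not assume the known case of Jaffard families.

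The later sections are not needed for Theorem 1. Section 3 recovers the corollaries that [S1, §7] draws from the theorem and strengthens the one on length functions. Section 4 shows that the condition driving the proof is also necessary. It also shows that admissible families need not be compact, which settles the question raised in [S1, Remark 4.2].

Several ingredients have precedents. The reduction to testing whether $1\in I^\star$ is standard [FH]. The first level at which an ideal survives is also used in the limit step of Spirito's proof. Lemma 2 is an elementary substitute for the identity $TT^\perp=K$ of [S1, Proposition 3.9]. Links between scatteredness and irredundant intersections appear in [O] and [S4, §6]. The new step is Lemma 3, a statement about a single ideal that involves no semistar operation and handles all ordinals at once.

### Flatness

If $T$ is a flat overring and $I,I'$ are $D$-submodules of $K$, then
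$$
(I\cap I')T=IT\cap I'T. \tag{F}
$$
This follows by tensoring the exact sequence $0\to I\cap I'\to I\oplus I'\to K$ with $T$.

We also record a familiar consequence, for $T$ flat and $P$ a prime of $D$:
$$
PT\ne T\ \Longrightarrow\ T\subseteq D_P. \tag{P}
$$
Indeed, for $0\ne t\in T$, (F) gives $(D\cap t^{-1}D)T=T$, so $D\cap t^{-1}D\not\subseteq P$.

In [S1], independence is defined by requiring that no nonzero prime of $D$ be contracted from both $S$ and $T$. For flat overrings this agrees with our definition. Such a prime $P$ gives $ST\subseteq D_P\ne K$ by (P). Conversely, if $ST\neq K$, then any maximal ideal of $ST$ contracts to such a prime.

## 2. Proof of Theorem 1

**Lemma 2.** *Let $W\in\Theta_\gamma\setminus\Theta_{\gamma+1}$ and $0\ne a\in D$. There is an ideal $B$ of $D$ such that $BW=W$ and $B\subseteq aS$ for every $S\in\Theta_\gamma\setminus\{W\}$.*

*Proof.* By definition, $W$ belongs to a Jaffard family $\Lambda$ of $T_\gamma$. Put
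$$
B=D\cap\bigcap_{U\in\Lambda\setminus\{W\}}aU .
$$
For all but finitely many $U$ we have $aU=U\supseteq D$, so this is a finite intersection. Since $aUW=K$ for $U\ne W$, (F) gives $BW=W$.

The members of $\Lambda$ intersect in $T_\gamma$, so $B\cap aW\subseteq aT_\gamma$. If $S\in\Theta_\gamma\setminus\{W\}$, then $WS=K$ and $T_\gamma\subseteq S$. Hence, by (F),
$$
B\subseteq BS=BS\cap aWS=(B\cap aW)S\subseteq aS. \qquad\square
$$

**Lemma 3.** *Let $J$ be a nonzero proper ideal of $D$. There are $W\in\Theta'$ and $d\in D\setminus J$ such that $d\in JS$ for every $S\in\Theta$ that does not contain $W$.*

*Proof.* If $JS=S$ for all $S\in\Theta\setminus\Theta_\alpha$, take $W=T_\alpha$ and $d=1$.

Otherwise, note that each member of $\Theta\setminus\Theta_\alpha$ lies in $\Theta_\gamma\setminus\Theta_{\gamma+1}$ for some $\gamma<\alpha$. Choose such a member $W$ with $JW\ne W$ and with $\gamma$ as small as possible. Take $0\ne a\in J$, and let $B$ be as in Lemma 2. Since $BW=W\ne JW$, there is $d\in B\setminus J$.

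Let $S\in\Theta\setminus\{W\}$. If $S\in\Theta_\gamma$, then $d\in aS\subseteq JS$. If $S\notin\Theta_\gamma$, then $d\in S=JS$ by the minimality of $\gamma$. $\square$

*Proof of Theorem 1.* Let $\star$ be stable and let $I$ be a nonzero $D$-submodule of $K$. Clearly $I^\star\subseteq\bigcap_{W\in\Theta'}(IW)^\star$. Let $x\ne0$ lie in this intersection. Replacing $I$ by $x^{-1}I$, we may assume that $x=1$.

Suppose that $1\notin I^\star$. Then $J=D\cap I^\star$ is a nonzero proper ideal. Take $W$ and $d$ as in Lemma 3, and put $F=D\cap IW$. By stability,
$$
1\in D^\star\cap(IW)^\star=F^\star .
$$
We claim that $dF\subseteq JS$ for every $S\in\Theta$. If $W\not\subseteq S$, this holds because $d\in JS$. If $W\subseteq S$, it holds because (F) gives
$$
F\subseteq S\cap IS=(D\cap I)S\subseteq JS .
$$
By completeness, $dF\subseteq J\subseteq I^\star$. Therefore $d\in dF^\star=(dF)^\star\subseteq I^\star$. Thus $d\in J$, a contradiction. $\square$

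## 3. The product decompositions

We keep the notation of Theorem 1. If $\mathfrak m$ is a maximal ideal of $D$, completeness gives some $S\in\Theta$ with $\mathfrak mS\ne S$. So, by (P), each $D_{\mathfrak m}$ contains a member of $\Theta$.

**Lemma 4.** *The family $\Theta'$ is admissible.*

*Proof.* It is complete because every member of $\Theta$ contains a member of $\Theta'$.

Let $W\in\Theta\setminus\Theta_\alpha$ and $0\neq a\in D$. Lemma 2 gives $B\subseteq aT_\alpha$ with $BW=W$, so $a^{-1}\in T_\alpha W$. Hence $T_\alpha W=K$, and $\Theta'$ is independent.

Let $\mathfrak m$ be a maximal ideal and choose $S\in\Theta$ with $S\subseteq D_{\mathfrak m}$. If $S\in\Theta_\alpha$, then $T_\alpha D_{\mathfrak m}=D_{\mathfrak m}$. Otherwise $T_\alpha D_{\mathfrak m}\supseteq T_\alpha S=K$. Thus $T_\alpha$ is locally flat, hence flat. $\square$

Write $\mathrm{SStar_{st}}(D)$ for the set of stable semistar operations on $D$, ordered pointwise. For pre-Jaffard families, the next result is [S1, Corollary 7.6].

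**Corollary 5.** *Restriction is an order isomorphism*
$$
\mathrm{SStar_{st}}(D)\simeq\prod_{W\in\Theta'}\mathrm{SStar_{st}}(W).
$$

*Proof.* If $I$ is a $W$-module, so is $I^\star$, since $wI^\star=(wI)^\star\subseteq I^\star$ for $0\ne w\in W$. Hence restriction is well defined.

Conversely, a tuple $(\star_W)$ defines the semistar operation $I\mapsto\bigcap_W(IW)^{\star_W}$, which is stable by Lemma 4 and (F). Its restriction to $W$ is $\star_W$, because a nonzero $W$-module $I$ satisfies $IV=IWV=K$ for all $V\in\Theta'\setminus\{W\}$. The other composite is the identity by Theorem 1. Both maps preserve order. $\square$

A *length function* on $D$ is a map $\ell$ from $D$-modules to $[0,\infty]$ such that $\ell(0)=0$, $\ell$ is additive on short exact sequences, and $\ell(M)$ is the supremum of $\ell(N)$ over the finitely generated submodules $N\subseteq M$. It is *singular* if its image is $\{0,\infty\}$. Let $\mathcal L_\infty(D)$ be the set of length functions with $\ell(D)=\infty$, ordered pointwise. It contains all the singular ones.

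It follows directly from the definitions that sums of length functions are length functions. Likewise, for a flat overring $W$, length functions pass from $D$ to $W$ by restriction of scalars, and from $W$ to $D$ by composing with $-\otimes_DW$ (see [S3, §3]).

**Corollary 6.** *For every $\ell\in\mathcal L_\infty(D)$ and every $D$-module $M$,*
$$
\ell(M)=\sum_{W\in\Theta'}\ell(M\otimes_DW).
$$
*Restriction is an order isomorphism $\mathcal L_\infty(D)\simeq\prod_{W\in\Theta'}\mathcal L_\infty(W)$, under which singular functions correspond to tuples of singular functions.*

*Proof.* Call the right-hand side $\ell'(M)$; then $\ell'$ is a length function. If $M$ is not torsion, then $M$ and each $M\otimes W$ contain a copy of $D$, so both sides are infinite.

Let $M$ be torsion. Length functions take unions of chains to suprema, so Zorn's lemma gives a submodule $N\subseteq M$ that is maximal subject to $\ell(N)=\ell'(N)$. Suppose $N\ne M$. Then $M/N$ contains a copy of $D/J$ for some nonzero proper ideal $J$. With $W$ and $d$ as in Lemma 3, it contains the nonzero torsion module $C=(J+dD)/J$.

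Let $\mathfrak m$ be a maximal ideal with $C_{\mathfrak m}\neq0$, and choose $S\in\Theta$ with $S\subseteq D_{\mathfrak m}$. Then $d\notin JS$, so $W\subseteq S\subseteq D_{\mathfrak m}$. Hence $WD_{\mathfrak m}=D_{\mathfrak m}$, and by Lemma 4, $VD_{\mathfrak m}=K$ for $V\in\Theta'\setminus\{W\}$. Localizing at each maximal ideal therefore shows that $C\to C\otimes W$ is an isomorphism and that $C\otimes V=0$ for $V\ne W$. So $\ell(C)=\ell'(C)$. By additivity, the preimage of $C$ in $M$ contradicts the maximality of $N$. This proves the formula.

The formula says that $(\ell_V)\mapsto\sum_V\ell_V(-\otimes_DV)$ is a left inverse of restriction. To see that it is also a right inverse, let $M$ be a $W$-module. If $M$ is not torsion, both $\ell_W(M)$ and the sum are infinite. If $M$ is torsion, flatness gives $M\otimes_DV\simeq M\otimes_WWV$, which is $M$ for $V=W$ and $0$ otherwise. Both maps preserve order and singularity. $\square$

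Corollary 6 was known for Jaffard families [S3, §3], and for singular length functions along pre-Jaffard families [S1, Corollary 7.8]. Some restriction on $\ell$ is necessary: the rank function violates the formula at $M=D$ whenever $|\Theta'|>1$.

## 4. Two complements

### An exact criterion

**Proposition 7.** *An admissible family $\Omega$ is stable-preserving if and only if, for every nonzero proper ideal $J$, there are $W\in\Omega$ and $d\in D\setminus J$ such that $d\in JS$ for all $S\in\Omega\setminus\{W\}$.*

In other words, the intersection $J=\bigcap_{S\in\Omega}(JS\cap D)$ must always have a term that cannot be omitted.

*Proof.* If the condition holds, the proof of Theorem 1 applies word for word, with $\Omega$ in place of both $\Theta$ and $\Theta'$ and the condition in place of Lemma 3.

For the converse we use a standard construction [FH, §2]. A *localizing system* is a nonempty, upward closed set $\mathcal F$ of nonzero ideals with the following property: if $F\in\mathcal F$ and $G$ is an ideal with $(G:_Df)\in\mathcal F$ for all $f\in F$, then $G\in\mathcal F$. Every localizing system defines a stable semistar operation by $I^\star=\bigcup_{F\in\mathcal F}(I:_KF)$.

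Suppose the condition fails for $J$, and let $\mathcal F$ be the set of ideals $F$ with $(J:_DF)=J$. This set contains $D$, omits $0$ and is upward closed. Let $F$ and $G$ be as in the last axiom, and let $d\in D$ satisfy $dG\subseteq J$. For each $f\in F$ we have $df\,(G:_Df)\subseteq J$, so $df\in J$. Thus $dF\subseteq J$, and $d\in J$. So $\mathcal F$ is a localizing system. Let $\star$ be its operation.

No member of $\mathcal F$ is contained in $J$, so $1\notin J^\star$. Now fix $W\in\Omega$ and put $F=D\cap JW$. For $S\in\Omega\setminus\{W\}$, (F) gives $FS=S\cap JWS=S$. So if $d\in D$ and $dF\subseteq J$, then $d\in JS$ for all $S\ne W$, which forces $d\in J$ by the choice of $J$. Thus $F\in\mathcal F$ and $1\in(JW)^\star$. As $W$ was arbitrary, $\Omega$ is not stable-preserving. $\square$

### An admissible family that is not compact

**Example 8.** Let $X$ be the compact space formed by two disjoint convergent sequences $p_n\to p_\infty$ and $q_n\to q_\infty$, together with their distinct limits.

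The Krull–Kaplansky–Jaffard–Ohm theorem states that every lattice-ordered abelian group is the group of divisibility of a Bézout domain [FuS, Chapter III, §5]. Apply it to the group $C(X,\mathbb Z)$ of continuous integer-valued functions. We obtain a Bézout domain $D$ and a surjective homomorphism $v:K^\times\to C(X,\mathbb Z)$ such that $z\in D$ exactly when $v(z)\ge0$. Greatest common divisors correspond to pointwise minima.

For a nonempty closed set $Y\subseteq X$, put
$$
D_Y=\{z\in K^\times: v(z)\ge0\text{ on }Y\}\cup\{0\}.
$$
This is the localization of $D$ at the nonzero elements $s$ with $v(s)|_Y=0$. It is therefore flat, and it is different from $K$.

Every partition of $X$ into closed sets $Y$ gives an admissible family $\{D_Y\}$:

- *Independence.* Given distinct blocks $Y$ and $Z$, choose a clopen set $E\supseteq Y$ disjoint from $Z$. For $z\in K^\times$, the decomposition $v(z)=v(z)1_{X\setminus E}+v(z)1_E$ shows that $z\in D_YD_Z$.
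- *Completeness.* Suppose $0\ne z\in JD_Y$ for every block $Y$. Choose $s_Y\in D$ with $s_Yz\in J$ and $v(s_Y)|_Y=0$. The zero sets of the $v(s_Y)$ are open and cover $X$. So finitely many $s_Y$ have greatest common divisor $1$, and hence generate $D$. Thus $z\in J$.

Let $\Theta$ be the family given by the blocks
$$
\{p_\infty\},\qquad\{q_\infty\},\qquad\{p_n,q_n\}\quad(n<\infty).
$$
For a clopen set $E$, choose $z$ with $v(z)=1_E-1$. Then $z\in D_Y$ if and only if $Y\subseteq E$, so $\{D_Y\in\Theta:Y\subseteq E\}$ is Zariski open in $\Theta$. Each of the clopen sets $\{p_n:n\le\infty\}$, $\{q_n:n\le\infty\}$ and $\{p_n,q_n\}$ contains exactly one block, and every block occurs in this way. Hence $\Theta$ is infinite and discrete, so it is not compact.

Theorem 1 nevertheless shows that $\Theta$ itself is stable-preserving. For $Y=\{p_n,q_n\}$, the pair $\{D_Y,D_{X\setminus Y}\}$ is a Jaffard family. So $\Theta_1$ contains at most the two discrete valuation rings $D_{\{p_\infty\}}$ and $D_{\{q_\infty\}}$. Its members are the localizations of the semilocal principal ideal domain $T_1$ at its nonzero primes, and are therefore Jaffard overrings of $T_1$. Thus $\Theta_2=\emptyset$ and $T_2=K$, and we may take $\alpha=2$.

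## References

[FiS] C. A. Finocchiaro and D. Spirito, *Topology, intersections and flat modules*, Proc. Amer. Math. Soc. 144 (2016), 4125–4133.

[FHL] M. Fontana, E. Houston and T. Lucas, *Factoring Ideals in Integral Domains*, Lecture Notes of the Unione Matematica Italiana 14, Springer, 2013.

[FH] M. Fontana and J. A. Huckaba, *Localizing systems and semistar operations*, in: Non-Noetherian Commutative Ring Theory, Kluwer, 2000, 169–197.

[FuS] L. Fuchs and L. Salce, *Modules over Non-Noetherian Domains*, Mathematical Surveys and Monographs 84, American Mathematical Society, 2001.

[O] B. Olberding, *Topological aspects of irredundant intersections of ideals and valuation rings*, arXiv:1510.02000.

[S1] D. Spirito, *The derived sequence of a pre-Jaffard family*, arXiv:2102.12742.

[S2] D. Spirito, *Jaffard families and localizations of star operations*, J. Commut. Algebra 11 (2019), 265–300.

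[S3] D. Spirito, *Decomposition and classification of length functions*, Forum Math. 32 (2020), 1109–1129.

[S4] D. Spirito, *Radical semistar operations*, arXiv:2207.07366.

[S5] D. Spirito, *Free groups of ideals*, arXiv:2311.16659.
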